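# The Minimax Latency of Federated Edge Learning: One-Bit Over-the-Air Design and a Matching Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Federated edge learning* (FEEL) trains a model at an edge server from data held by $K$ wireless devices. Over-the-air aggregation makes the cost of a gradient step independent of $K$, but it does not tell us how many channel uses training actually requires. We determine this number, up to constant factors, for smooth non-convex losses and arbitrarily heterogeneous data. Let $q$ be the model size, $\rho$ the per-device *signal-to-noise ratio* (SNR), and $N$ the worst-case number of steps of centralized gradient descent. For $K\lesssim N\le q/\ln q$, the minimax number of uses of the Gaussian *multiple access channel* (MAC) is $\Theta\big(qN/\ln(1+K\rho)\big)$. This holds when $K\rho\le1$, and when $K^{\mu}\le K\rho\le K^2$ for a fixed $\mu>0$. The converse covers all interactive protocols, with real-valued inputs, unlimited local computation and a free downlink. The matching scheme, *one-bit multiscale aggregation* (OBMA), uses only binary signaling. At any fixed SNR it spends $O(q/\ln K)$ channel uses per step, so it is faster than gradient descent with ideal analog aggregation by an unbounded factor. The same optimal order holds under Rayleigh fading, and residual channel estimation errors cost at most a factor of order $\ln K$.

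## I. Introduction

In FEEL, a server and $K$ devices train a shared model while the data stay on the devices. The uplink is the bottleneck, because every device produces a gradient with $q$ entries in every round. *Over-the-air aggregation* lets all devices transmit at once, so that the channel adds their gradients [2], [3]. A round then takes about $q$ channel uses, whatever the value of $K$.

Zhu, Du, Gündüz and Huang [1] showed that this idea survives digital modulation. Their *one-bit broadband digital aggregation* (OBDA) combines signSGD [4] with a majority vote taken over the air. They quantified how noise, fading and errors in *channel state information* (CSI) slow it down. Two more basic questions lie behind that analysis. How many channel uses does training require when any code and any learning algorithm are allowed? What is lost by restricting the devices to one-bit symbols? This paper answers both up to constant factors.

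### A. FEEL over a Multiple Access Channel

Most results on wireless FEEL bound the convergence rate of a particular scheme. The analysis in [1] assumes that every local gradient is an unbiased estimate of the global one, with symmetric unimodal noise. Heterogeneous data are treated in [5], [6], where channel noise and heterogeneity enter the bounds as variance terms or error floors. Coded and hardware-constrained designs appear in [7], [8]. Over noiseless links, MARINA [9] handles arbitrary heterogeneity by compressing gradient differences. It transmits $O(q(K+\sqrt K N))$ coordinates in total.

### B. Communication Limits of Optimization

The closest converse results are those of Jha, Mayekar and Tyagi [10] and of Jha [11]. They concern convex problems in which all clients sample gradients of one common function and encode each gradient separately. They do not cover devices that hold different losses and may process them arbitrarily.

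For noiseless links, the study of bit complexity goes back to Tsitsiklis and Luo [12]. Alistarh and Korhonen [13] bound the cost of global minimization, and Babichenko, Dobzinski and Nisan [14] bound that of discrete local search. The lower bounds for stationary points in [15]–[17] restrict either the access to the losses or the form of the algorithm.

### C. Contributions and Organization

Let the local losses be $L$-smooth, let the initial loss be at most $\Delta$, and let $\epsilon$ be the target gradient norm. Up to a constant, centralized gradient descent needs $N=L\Delta/\epsilon^2$ steps in the worst case [15]. Our main result is that the smallest achievable number of channel uses is

$$
T^\star=\Theta\!\left(\frac{qN}{\ln(1+K\rho)}\right). \tag{1}
$$

The denominator is twice the sum capacity of the MAC. Thus a gradient step on $K$ unrelated losses costs as much as sending one coarsely quantized gradient at the sum capacity. We treat the three channel scenarios of [1], in the regime $K\lesssim N\le q/\ln q$.

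- **Gaussian MAC.** One-bit signaling achieves the order in (1) for every $\rho\le K$. No protocol does better if $K\rho\le1$ or $K\rho\ge K^\mu$, which covers every scaling $\rho=K^{a}$ with $a\le1$. In the remaining window our bounds differ by a factor $O(\ln K/\ln\ln K)$, and we do not close this gap.
- **Fading MAC with perfect CSI.** For $K\rho\ge K^\mu$, the minimax latency is still $\Theta(qN/\ln K)$, and truncated channel inversion attains it.
- **MAC with imperfect CSI.** Residual gain errors of variance $\sigma_e^2$ replace $K\rho$ by $K\rho/(1+\sigma_e^2K\rho)$ in the upper bound. They create no error floor.

The scheme uses several known ideas: Kashin representations [18], [19], signature codes for the adder channel [20], [21], modulo modulation with side information [22], [23], and nested or tree-based gradient estimators [24], [25]. Modulo decoding and side information are also used in [11]. The new point is that gradient changes at different time scales can be assigned to different transmission modes so that their total cost meets the cut-set bound. The converse uses the information-statistics method of [26]. Encoding sets by bumps on a packing also appears in [13].

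*Organization:* Section II gives the models and Section III presents OBMA. Section IV analyzes the Gaussian MAC, Section V treats fading and imperfect CSI, and Section VI concludes. Proofs are in the Appendix. Norms are Euclidean and logarithms are natural. The constants $c,c_0,C,\dots$ and those hidden in $O(\cdot)$ are positive and universal unless stated otherwise.

## II. Learning and Communication Models

### A. Learning Model

Device $k\in\{1,\dots,K\}$, with $K\ge2$, holds a local loss $F_k:\mathbb R^q\to\mathbb R$, for example the empirical loss on its dataset. The global loss is

$$
F(\mathbf w)=\frac1K\sum_{k=1}^K F_k(\mathbf w).
$$

Training starts at $\mathbf w=\mathbf 0$. Known constants $L$ and $\Delta$ bound the smoothness and the initial loss, as formalized in Section IV-A. The goal is an output $\hat{\mathbf w}$ with $\mathbb E\|\nabla F(\hat{\mathbf w})\|\le\epsilon$. We measure only communication, so a device may compute its full local gradient or any other function of $F_k$.

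### B. Communication Model

In channel use $t=1,\dots,T$, the server receives

$$
Y[t]=\sum_{k=1}^K X_k[t]+Z[t],\qquad Z[t]\sim\mathcal N(0,1)\ \text{i.i.d.} \tag{2}
$$

All nodes share a random variable $\omega$, independent of the losses and the noise. It may include the private coins of every node. In a *protocol*, $X_k[t]$ is an arbitrary function of $(F_k,\omega,Y[1],\dots,Y[t-1])$, and $\hat{\mathbf w}$ is a function of $(\omega,Y[1],\dots,Y[T])$. Giving the past outputs to the devices models an unlimited error-free downlink. For every admissible choice of losses we require

$$
\mathbb E\sum_{t=1}^T|X_k[t]|^2\le\rho T\qquad\forall k. \tag{3}
$$

A protocol is *one-bit* if, in each channel use, each device is either silent or sends a *binary phase shift keying* (BPSK) symbol of a fixed amplitude. We call $T$ the *latency*.

## III. One-Bit Multiscale Aggregation (OBMA): System Design

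OBMA tracks the global gradient rather than estimating it afresh in each round. In this section we take $\rho\le1$; if $\rho>1$, the devices lower their power to $1$. We write $Q=K\rho$.

### A. Transceiver Design

Suppose that device $k$ holds $\mathbf v_k\in\mathbb R^q$ and the server wants $\bar{\mathbf v}=\frac1K\sum_k\mathbf v_k$. We use Kashin's theorem [18], [19] in the following form. There are a universal $\kappa\ge1$ and, for each $q$, a real $q\times2q$ matrix $\mathbf U$ with orthonormal rows such that every $\mathbf v$ with $\|\mathbf v\|\le r$ can be written as

$$
\mathbf v=\frac{\kappa r}{\sqrt{2q}}\,\mathbf U\mathbf a,\qquad \mathbf a\in[-1,1]^{2q}. \tag{4}
$$

Let all $\|\mathbf v_k\|\le r$, with coefficient vectors $\mathbf a_k$ and mean $\bar{\mathbf a}$. Then any estimate $\hat{\mathbf a}$ gives an estimate $\hat{\mathbf v}$ with

$$
\|\hat{\mathbf v}-\bar{\mathbf v}\|\le \frac{\kappa r}{\sqrt{2q}}\|\hat{\mathbf a}-\bar{\mathbf a}\|. \tag{5}
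$$

There are three transmission modes. Each call uses fresh randomness, and its parameters are chosen in the Appendix.

**Unary mode.** To send a coefficient $a_k\in[-1,1]$, device $k$ rounds $Ja_k$ without bias to one of the two nearest points $u_k$ of $\{-J,-J+2,\dots,J\}$. It sends $J$ symbols $\pm\sqrt\rho$ whose sum is $\sqrt\rho\,u_k$. The server adds the $J$ outputs and divides by $KJ\sqrt\rho$.

**Lemma 1.** *Let $\|\mathbf v_k\|\le r$ for all $k$, and let $\delta\in(0,1]$. With*

$$
O\Big(q\Big(1+\frac1{\sqrt K\,\delta}+\frac1{K^2\rho\,\delta^2}\Big)\Big)
$$

*channel uses, the unary mode achieves $\mathbb E\|\hat{\mathbf v}-\bar{\mathbf v}\|\le\delta r$ and $\mathbb P(\|\hat{\mathbf v}-\bar{\mathbf v}\|>\delta r)\le e^{-q}$.*

*Proof:* See Appendix A. □

**Multiplexed mode.** The coefficients are split into blocks of size $G=\lfloor K/m\rfloor$. For each block, $G$ disjoint groups of $m$ devices are drawn uniformly at random, one group per coefficient. Each device in group $j$ draws a vote in $\{\pm1\}$ whose mean is its own coefficient $j$. It transmits the vote multiplied by a random $\pm\sqrt\rho$ signature sequence common to the group. All groups transmit together. The server estimates the $G$ vote totals jointly by least squares and divides them by $m$.

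**Lemma 2.** *Let $K\le q$, let $\|\mathbf v_k\|\le r$ for all $k$, and let $15\kappa Q^{-1/8}\le\delta\le1$. With $O\big(q\ln(2/\delta)/\ln Q\big)$ channel uses, the multiplexed mode achieves $\mathbb E\|\hat{\mathbf v}-\bar{\mathbf v}\|\le\delta r$.*

*Proof:* See Appendix B. □

**Modulo mode.** Here the $\mathbf v_k$ are unbounded, but the server has a prior estimate $\mathbf g$ of $\bar{\mathbf v}$. The devices apply a common random rotation, reduce each coordinate modulo a common period, and send the residues in unary. The server uses $\mathbf g$ to undo the reduction.

**Lemma 3.** *Let the $\mathbf v_k$ be arbitrary, and let $\|\mathbf g-\bar{\mathbf v}\|\le r$ for a known $r$. With $O(q(\sqrt K+1/\rho))$ channel uses, the modulo mode returns $\mathbf g'$ with $\mathbb P(\|\mathbf g'-\bar{\mathbf v}\|>r/4)\le3e^{-cq}$.*

*Proof:* See Appendix C. □

### B. Gradient Tracking and Model Update

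Set

$$
\theta=\frac{\epsilon}{8\kappa},\qquad R=\Big\lceil\frac{L\Delta}{\theta^2}\Big\rceil,\qquad P=2^p\in[K,2K),
$$

and, for $0\le\ell<p$,

$$
\lambda_\ell=\frac{2^{-\ell/4}+2^{-(p-\ell)/4}}{12},\qquad\text{so that}\quad\sum_\ell\lambda_\ell\le1.
$$

In round $n=0,\dots,R-1$, the server forms an estimate $\mathbf g^{(n)}$ of $\nabla F(\mathbf w^{(n)})$. It broadcasts the $2q$ bits $\operatorname{sign}(\mathbf U^T\mathbf g^{(n)})$, with $\operatorname{sign}(0)=1$. Starting from $\mathbf w^{(0)}=\mathbf 0$, every node applies

$$
\mathbf w^{(n+1)}=\mathbf w^{(n)}-\frac\theta L\,\mathbf u^{(n)},\qquad \mathbf u^{(n)}=\frac{\mathbf U\operatorname{sign}(\mathbf U^T\mathbf g^{(n)})}{\sqrt{2q}}. \tag{6}
$$

Since $\|\mathbf u^{(n)}\|\le1$, the local gradients $\mathbf v_k^{(n)}=\nabla F_k(\mathbf w^{(n)})$ always satisfy

$$
\|\mathbf v_k^{(n)}-\mathbf v_k^{(n')}\|\le\theta|n-n'|. \tag{7}
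$$

The estimates are formed as follows.

1. **Round $0$.** Aggregate the $\mathbf v_k^{(0)}$ in unary mode, with $r=\sqrt{2LK\Delta}$ and $\delta=\theta/r$.
2. **Anchor rounds**, where $n$ is a positive multiple of $P$. Aggregate the differences $\mathbf v_k^{(n)}-\mathbf v_k^{(n-P)}$ in unary mode, with $r=\theta P$ and $\delta=1/P$, and add the result to $\mathbf g^{(n-P)}$. Correct this estimate by running the modulo mode on the $\mathbf v_k^{(n)}$ with $r=2\theta$.
3. **Other rounds.** Let $2^\ell$ be the largest power of two dividing $n$. Aggregate the differences $\mathbf v_k^{(n)}-\mathbf v_k^{(n-2^\ell)}$, with $r=2^\ell\theta$ and $\delta_\ell=\lambda_\ell2^{-\ell}$, and add the result to $\mathbf g^{(n-2^\ell)}$. Use the multiplexed mode if $\delta_\ell\ge15\kappa Q^{-1/8}$, and the unary mode otherwise.

The output is $\hat{\mathbf w}=\mathbf w^{(n)}$ for a uniformly random $n\in\{0,\dots,R-1\}$.

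**Remark 1 (Why three modes?).** Short differences are frequent but need little precision, so a few devices per coordinate suffice and many coordinates can share the channel. Long differences need all devices but are rare. Differences alone would let channel noise accumulate. The modulo mode removes the accumulated error at a cost that does not depend on how large or how different the local gradients are.

## IV. Latency Analysis over AWGN Channels

This section treats the *additive white Gaussian noise* (AWGN) channel (2).

### A. Basic Assumptions

**Assumption 1 (Bounded Loss).** *Each $F_k$ is non-negative, and $F(\mathbf 0)\le\Delta$.*

**Assumption 2 (Smoothness).** *Each $F_k$ is differentiable, and $\nabla F_k$ is $L$-Lipschitz.*

Losses that satisfy both assumptions are called *admissible*. We assume neither convexity nor any similarity between devices. A protocol is *$\epsilon$-accurate* if $\mathbb E\|\nabla F(\hat{\mathbf w})\|\le\epsilon$ for all admissible losses. The *minimax latency* $T^\star$ is the least latency of an $\epsilon$-accurate protocol. Recall that $N=L\Delta/\epsilon^2$.

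### B. Latency Analysis

In the following statements, $c_0$ is a sufficiently large universal constant.

**Theorem 1 (Achievability).** *Let $N\ge2$, $q\ge\max\{K,c_0\ln N\}$ and $0<\rho\le K$. Then OBMA is an $\epsilon$-accurate one-bit protocol with latency*

$$
T\le Cq\left(\frac{N}{\ln(1+K\rho)}+\sqrt N\right).
$$

*Proof:* See Appendix D. □

**Theorem 2 (Converse).** *Let $\nu$ be an integer with $1\le\nu\le K/2$, and let $c_0K/\nu\le N\le q/\ln q$. For every $\rho>0$, every $\epsilon$-accurate protocol has*

$$
T\ge c\,\frac\nu K\cdot\frac{qN}{\ln(1+2\nu^2\rho)}.
$$

*Proof:* See Appendix E. □

**Theorem 3 (Minimax Latency).** *Let $c_0K\le N\le q/\ln q$ and $0<\rho\le K$. Then*

$$
\frac{c\,qN}{\min\{K\rho,\ \ln(1+K^2\rho)\}}\ \le\ T^\star\ \le\ \frac{C\,qN}{\ln(1+K\rho)},
$$

*and the upper bound is attained by a one-bit protocol. In particular, (1) holds if $K\rho\le1$. It also holds, with constants depending only on $\mu$, if $K\rho\ge K^\mu$ for some $\mu\in(0,1]$.*

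*Proof:* The hypotheses imply those of Theorem 1. They also give $\ln(1+K\rho)\le2\ln(1+K)\le2\sqrt N$, so the term $\sqrt N$ is absorbed. The lower bound is Theorem 2 with $\nu=1$ and with $\nu=\lfloor K/2\rfloor$.

If $K\rho\le1$, then $\ln(1+K\rho)\ge K\rho\ln2$. If $K\rho\ge K^\mu$, then

$$
\ln(1+K^2\rho)\le\ln K+\ln(1+K\rho)\le(1+1/\mu)\ln(1+K\rho).
$$

In both cases the two bounds match. □

**Remark 2 (Effect of Device Population).** At fixed SNR, $T^\star=\Theta(qN/\ln K)$. By Theorems 1 and 2, this remains true for $K>N$ as long as $K\le\min\{q,e^{\sqrt N}\}$. Gradient descent with one channel use per coordinate needs order $qN$ channel uses even if aggregation is noiseless. A latency independent of $K$ is therefore not the best possible. Moreover, real-valued inputs gain at most a constant factor over BPSK.

**Remark 3 (Effect of Channel Noise).** For $K\rho\le1$, we have $T^\star=\Theta(qN/(K\rho))$. The total energy budget $K\rho T^\star$ is then $\Theta(qN)$, whatever the number of devices. In [1], where all devices estimate the same gradient, the effect of noise is governed by the coherent SNR $K^2\rho$. With heterogeneous data the governing quantity is $K\rho$, and no protocol recovers the missing factor of $K$.

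## V. Latency Analysis over Fading Channels

Throughout this section, $c_0K\le N\le q/\ln q$ and $0<\rho\le K$.

### A. Latency with Perfect CSI

Consider the complex channel $Y[t]=\sum_kh_k[t]X_k[t]+Z[t]$, where all $h_k[t]$ and $Z[t]$ are i.i.d. $\mathcal{CN}(0,1)$. The current and past gains are known to all nodes, for instance through a broadcast from the server. The expectation in (3) now includes the fading.

**Theorem 4.** *If $K\rho\ge K^\mu$ for some $\mu\in(0,1]$, then $T^\star=\Theta(qN/\ln K)$, with constants depending only on $\mu$. The upper bound is attained by OBMA with truncated channel inversion.*

*Proof:* See Appendix F. □

**Remark 4 (Effect of Channel Fading).** A cutoff threshold of $1/K$ lets all devices invert their channels in a constant fraction of the slots. It costs a factor of about $\ln K$ in power, which does not change the order of $\ln(1+K\rho)$.

### B. Latency with Imperfect CSI

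We model imperfect channel inversion by residual gain errors:

$$
Y[t]=\sum_k(1+\zeta_k[t])X_k[t]+Z[t].
$$

Here $Z[t]\sim\mathcal N(0,1)$, and the $\zeta_k[t]\sim\mathcal N(0,\sigma_e^2)$ are i.i.d. and unknown to all nodes, with $\sigma_e\le1$. This is a Gaussian counterpart of the bounded-error model in [1].

**Theorem 5.** *With $Q_e=K\rho/(1+\sigma_e^2K\rho)$,*

$$
\frac{c\,qN}{\ln K}\le T^\star\le\frac{C\,qN}{\ln(1+Q_e)},
$$

*and the upper bound is attained by a one-bit protocol.*

*Proof:* See Appendix F. □

**Remark 5 (Effect of Imperfect CSI).** If $K\rho\ge1$, then $Q_e\ge1/2$. The latency is then $O(qN)$ even for CSI errors of constant variance. If $Q_e\ge K^\mu$, the two bounds match.

## VI. Concluding Remarks

We have determined the order of the uplink latency of smooth non-convex FEEL with heterogeneous data, and shown that one-bit signaling attains it. The results are information-theoretic. Their constants are large and not optimized, the multiplexed mode uses an exhaustive decoder, and we report no experiments. An efficient decoder would be the first step toward a practical design. Three cases remain open: the window $1\ll K\rho\le K^{o(1)}$, the exact cost of constant CSI errors, and the regime in which $N$ exceeds $q/\ln q$.

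## Appendix

### A. Proof of Lemma 1

For one coefficient, the error of the unary mode is

$$
\xi=\frac1{KJ}\sum_k(u_k-Ja_k)+\mathcal N\Big(0,\frac1{K^2J\rho}\Big).
$$

The rounding errors are independent and centered, and each lies in an interval of length $2$. By Hoeffding's lemma, $\xi$ is sub-Gaussian with variance proxy $1/(KJ^2)+1/(K^2J\rho)$. This is at most $\sigma^2$ when

$$
J=\Big\lceil\frac2{\sqrt K\sigma}+\frac2{K^2\rho\sigma^2}\Big\rceil. \tag{8}
$$

In that case $\mathbb E\xi^2\le\sigma^2$ and $\mathbb Ee^{\xi^2/(4\sigma^2)}\le\sqrt2$. For $d$ coefficients sent independently, Markov's inequality gives

$$
\mathbb E\|\boldsymbol\xi\|^2\le d\sigma^2,\qquad \mathbb P(\|\boldsymbol\xi\|^2>8d\sigma^2)\le2^{d/2}e^{-2d}\le e^{-d}. \tag{9}
$$

Take $d=2q$ and $\sigma=\delta/(\sqrt8\kappa)$, and apply (5). □

### B. Proof of Lemma 2

Let $m=\lceil27\kappa^2/\delta^2\rceil$. The condition on $\delta$ gives $m\le Q^{1/4}/8$. Hence $G\ge K/(2m)\ge4Q^{3/4}$. Since $G\le q$, there are at most $3q/G$ blocks after padding with zeros. Fix one block.

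*Sampling error.* Let $S_j\in\{-m,-m+2,\dots,m\}$ be the vote total of group $j$. Each vote has mean $\bar a_j$ and variance at most $1$. Distinct votes in a group are non-positively correlated, because devices are sampled without replacement. Thus

$$
\mathbb E(S_j/m-\bar a_j)^2\le1/m. \tag{10}
$$

*Decoding error.* Let $\mathbf H$ be an $n_s\times G$ matrix of independent uniform signs, whose columns are the signatures, with

$$
n_s=\big\lceil4(G+1)\ln(m+1)/\ln Q\big\rceil.
$$

The server receives $\sqrt\rho\,\mathbf H\mathbf S+\mathbf Z$. It returns the least-squares solution $\hat{\mathbf S}$ among the $(m+1)^G$ candidates.

Consider a candidate $\mathbf S+2\mathbf e$, where $\mathbf e\in\mathbb Z^G$ has $w\ge G/m$ non-zero entries. Given $\mathbf H$, it fits at least as well as $\mathbf S$ with probability at most $\exp(-\rho\|\mathbf H\mathbf e\|^2/2)$.

Let $\mathbf h$ be a row of $\mathbf H$. By the Erdős–Littlewood–Offord inequality [27], $\langle\mathbf h,\mathbf e\rangle$ takes any given value with probability at most $\binom w{\lfloor w/2\rfloor}2^{-w}\le w^{-1/2}$. Using $\rho\le1$ and $\rho w\ge Q/(2m^2)$, we get

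$$
\mathbb Ee^{-\rho\langle\mathbf h,\mathbf e\rangle^2/2}\le\frac1{\sqrt w}\sum_{x\in\mathbb Z}e^{-\rho x^2/2}\le\frac{1+\sqrt{2\pi/\rho}}{\sqrt w}\le\frac4{\sqrt{\rho w}}\le\frac{8m}{\sqrt Q}\le Q^{-1/4}.
$$

The rows are independent. By a union bound, $\hat{\mathbf S}$ has $G/m$ or more wrong entries with probability at most $(m+1)^GQ^{-n_s/4}\le1/m$. Every entry of $(\hat{\mathbf S}-\mathbf S)/m$ has magnitude at most $2$. Therefore

$$
\mathbb E\|(\hat{\mathbf S}-\mathbf S)/m\|^2\le8G/m.
$$

*Conclusion.* Together with (10), this bounds the mean squared error of a block by $18G/m$. Hence $\mathbb E\|\hat{\mathbf a}-\bar{\mathbf a}\|^2\le54q/m$. By (5),

$$
\mathbb E\|\hat{\mathbf v}-\bar{\mathbf v}\|\le\kappa r\sqrt{27/m}\le\delta r.
$$

Since $G\ge4Q^{3/4}$, we have $G\ln(m+1)\ge\ln Q$, and so $n_s\le9G\ln(m+1)/\ln Q$. The total number of channel uses is at most $27q\ln(m+1)/\ln Q$. □

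### C. Proof of Lemma 3

Let $\mathbf O$ be a Haar-distributed orthogonal matrix and let $\Lambda=256Kr/\sqrt q$. Write $[x]\in[-\Lambda/2,\Lambda/2)$ for the residue of $x$ modulo $\Lambda$.

For each coordinate $j$, device $k$ sends $\frac2\Lambda[(\mathbf O\mathbf v_k)_j]$ in unary, with $\sigma=1/(10240K)$. By (8), this takes $O(q(\sqrt K+1/\rho))$ channel uses. After rescaling, the server has $\sum_k[(\mathbf O\mathbf v_k)_j]+\xi_j$. By (9), with probability at least $1-e^{-q}$,

$$
\|\boldsymbol\xi\|\le\frac{K\Lambda}2\sqrt{8q}\,\sigma\le\frac{Kr}{24}. \tag{11}
$$

Put $\mathbf D=K\mathbf O(\bar{\mathbf v}-\mathbf g)$, so that $\|\mathbf D\|\le Kr$. The server subtracts $K(\mathbf O\mathbf g)_j$ and reduces modulo $\Lambda$, which gives $\hat D_j=[D_j+\xi_j]$. It returns $\mathbf g'=\mathbf g+\mathbf O^T\hat{\mathbf D}/K$. The error of this estimate is $\|\hat{\mathbf D}-\mathbf D\|/K$.

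If $|D_j+\xi_j|<\Lambda/2$, then $|\hat D_j-D_j|=|\xi_j|$. Otherwise $|\hat D_j|\le|D_j+\xi_j|$, so $|\hat D_j-D_j|\le2|D_j|+|\xi_j|$. In this second case there are two possibilities:

- If $|D_j|\le\Lambda/4$, then $|\xi_j|\ge\Lambda/4\ge|D_j|$.
- If $|D_j|>\Lambda/4$, then $|D_j|\le2(|D_j|-\Lambda/8)$.

Combining the cases,

$$
\|\hat{\mathbf D}-\mathbf D\|\le3\|\boldsymbol\xi\|+4\Phi(\mathbf D),\qquad \Phi(\mathbf D)^2=\sum_j(|D_j|-\Lambda/8)_+^2. \tag{12}
$$

The vector $\mathbf D$ is uniform on a sphere, so $\mathbb ED_j^4\le3(Kr)^4/q^2$. Since $(|x|-\Lambda/8)_+\le2x^2/\Lambda$,

$$
\mathbb E\Phi(\mathbf D)^2\le\frac{12(Kr)^4}{q\Lambda^2}\le\Big(\frac{Kr}{64}\Big)^2.
$$

The function $\Phi$ is $1$-Lipschitz. Concentration on the sphere [28] therefore gives $\Phi(\mathbf D)\le Kr/32$ with probability at least $1-2e^{-cq}$. With (11) and (12), we obtain $\|\hat{\mathbf D}-\mathbf D\|\le Kr/4$. □

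### D. Proof of Theorem 1

For $1<\rho\le K$ we have $\ln(1+K\rho)\le2\ln(1+K)$. It thus suffices to treat $\rho\le1$, in which case $Q\le K$.

*Tracking error.* A non-negative $L$-smooth function satisfies $\|\nabla F_k(\mathbf 0)\|^2\le2LF_k(\mathbf 0)$, and here $F_k(\mathbf 0)\le K\Delta$. Together with (7), this shows that the norm bounds required by Lemmas 1 and 2 always hold.

Let $e^{(n)}=\|\mathbf g^{(n)}-\nabla F(\mathbf w^{(n)})\|$. Let $\mathcal E$ be the event that $e^{(n)}\le\theta$ whenever $P$ divides $n$. Round $0$ has error at most $\theta$ except with probability $e^{-q}$.

Suppose that one anchor has error at most $\theta$. Except with probability $4e^{-cq}$, the next anchor has error at most $2\theta$ before correction and at most $\theta/2$ after it. Hence $\mathbb P(\mathcal E^c)\le4Re^{-cq}$.

Every other $\mathbf g^{(n)}$ is the estimate at a multiple of $P$ plus at most one estimated difference from each level $\ell$. The level-$\ell$ estimate has expected error at most $\lambda_\ell\theta$. Therefore

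$$
\mathbb E[e^{(n)}\mathbb 1_{\mathcal E}]\le2\theta\qquad\forall n. \tag{13}
$$

*Accuracy.* Applying (4) to $\mathbf g=\mathbf g^{(n)}$ gives $\|\mathbf g\|^2\le\kappa\|\mathbf g\|\,\|\mathbf U^T\mathbf g\|_1/\sqrt{2q}$. Thus $\langle\mathbf g^{(n)},\mathbf u^{(n)}\rangle\ge\|\mathbf g^{(n)}\|/\kappa$. By smoothness and (6),

$$
F(\mathbf w^{(n+1)})\le F(\mathbf w^{(n)})-\frac\theta L\Big(\frac{\|\nabla F(\mathbf w^{(n)})\|}\kappa-2e^{(n)}-\frac\theta2\Big).
$$

Summing over $n$ and using $L\Delta\le R\theta^2$,

$$
\frac1R\sum_n\|\nabla F(\mathbf w^{(n)})\|\le\kappa\Big(\frac{3\theta}2+\frac2R\sum_ne^{(n)}\Big).
$$

We use this bound on $\mathcal E$. On $\mathcal E^c$ we use $\|\nabla F(\mathbf w^{(n)})\|\le\sqrt{2L\Delta}+R\theta\le3R\theta$. By (13),

$$
\mathbb E\|\nabla F(\hat{\mathbf w})\|\le5.5\kappa\theta+12R^2e^{-cq}\theta\le\epsilon.
$$

The last step holds because $R=O(N)$ and $q\ge c_0\ln N$.

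*Latency.* Level $\ell$ is used at most $R/2^\ell$ times, and there are at most $R/P$ anchor rounds. We bound each contribution in units of $qR$.

The multiplexed levels exist only if $Q\ge15^8$. Since $\delta_\ell\ge2^{-5\ell/4}/12$, they contribute

$$
O\Big(\sum_\ell\frac{2^{-\ell}(\ell+1)}{\ln Q}\Big)=O\Big(\frac1{\ln(1+Q)}\Big).
$$

A unary level contributes

$$
O\Big(2^{-\ell}+\frac1{\sqrt K\lambda_\ell}+\frac{2^\ell}{K^2\rho\lambda_\ell^2}\Big).
$$

We sum the three terms separately.

- A unary level has $2^{-5\ell/4}/12<15\kappa Q^{-1/8}$. The first terms therefore sum to $O(\min\{1,Q^{-1/10}\})$.
- Since $1/\lambda_\ell\le12\cdot2^{\min\{\ell,p-\ell\}/4}$, the second terms sum to $O(K^{-3/8})$.
- Since $\lambda_\ell^{-2}\le144\cdot2^{(p-\ell)/2}$, the third terms sum to $O(2^p/(K^2\rho))=O(1/Q)$.

An anchor round takes $O(q(\sqrt K+1/\rho))$ channel uses. The anchors thus contribute $O(K^{-1/2}+1/Q)$.

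Because $Q\le K$, each of these contributions is $O(1/\ln(1+Q))$. Finally, round $0$ has $\delta=\Theta(1/\sqrt{KN})$ and takes $O(q(\sqrt N+N/Q))$ channel uses. Adding the costs proves the theorem. □

### E. Proof of Theorem 2

We embed $M$ independent set-intersection problems, each of size $\Theta(q)$, in two smooth losses. The problems share one large work register, and each has a short answer register. Every near-stationary point will contain all $M$ answers.

**1) The hard losses.** Let $m=\lfloor q/12\rfloor$ and $1\le M\le q/(20\ln q)$. The hypotheses ensure $q\ge48$.

A cap $\{\mathbf x:\langle\mathbf x,\mathbf e\rangle\ge1/2\}$ on the unit sphere of $\mathbb R^d$ has normalized measure at most $e^{-d/8}$ [29, Lemma 2.2]. A maximal $1$-separated set on that sphere therefore has at least $e^{d/8}$ points. So we can choose two families of unit vectors, each with pairwise distances at least $1$:

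- $\mathbf e_i\in\mathbb R^{\lceil8\ln m\rceil}$, for $i\in[m]=\{1,\dots,m\}$;
- $\mathbf c_a\in\mathbb R^{6m}$, for $a\subseteq[m]$.

The variable is $\mathbf x=(s_1,\dots,s_M,\mathbf z_1,\dots,\mathbf z_M,\mathbf y)$, with $s_j\in\mathbb R$, $\mathbf z_j\in\mathbb R^{\lceil8\ln m\rceil}$ and $\mathbf y\in\mathbb R^{6m}$. Its dimension is at most $q$, and any remaining coordinates are ignored.

We use three auxiliary functions.

- The bump is $\psi(\mathbf v)=(1-4\|\mathbf v\|^2)_+^2$. It vanishes for $\|\mathbf v\|\ge1/2$, and it satisfies $\nabla\psi(\mathbf v)=-16\sqrt{\psi(\mathbf v)}\,\mathbf v$ and $\|\nabla\psi\|\le4$.
- The odd function $\phi$ has $\phi'=1$ on $[0,2]$, $\phi'$ linear on $[2,4]$, and $\phi'=0$ on $[4,\infty)$. Thus $|\phi|\le3$ and $0\le\phi'\le1$.
- The cutoff $\chi:\mathbb R\to[0,1]$ is a fixed $C^2$ function, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$.

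Define the gates

$$
\gamma_j(\mathbf s)=\Big(1-\chi\big(\tfrac12\chi(s_j)^2\big)\Big)\,\chi\Big(\sum_{i<j}\chi(s_i)^2\Big).
$$

If $\gamma_j>0$, then $\chi(s_j)^2>1/2$, and all later gates vanish. So at most one gate is positive at any point.

The function $\sum_{i<j}\chi(s_i)^2$ has a bounded diagonal Hessian. Its gradient is bounded wherever its value is at most $1/2$. Hence the gradient and Hessian of $\gamma_j$ are bounded uniformly in $j$ and $M$.

Let $a=(a_j)$ and $b=(b_j)$ be $M$-tuples of subsets of $[m]$. Let $i(a',b')$ be the least element of $a'\cap b'$, or $1$ if this set is empty. Define

$$
\begin{aligned}
f_A={}&\sum_j\Big[\frac\Omega2\operatorname{dist}(s_j,[0,1])^2+\frac12\|\mathbf z_j\|^2+\beta\phi(s_j)\Big(1-2\sum_{i\in a_j}\psi(\mathbf z_j-\mathbf e_i)\Big)\Big]\\
&+500\|\mathbf y\|^2-1000\sum_j\gamma_j(\mathbf s)\,\phi(\langle\mathbf c_{a_j},\mathbf y\rangle),\\[4pt]
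f_B={}&2\beta\sum_j\phi(s_j)\sum_{i\notin b_j}\psi(\mathbf z_j-\mathbf e_i)-\sum_j\gamma_j(\mathbf s)\sum_{a'\subseteq[m]}\psi(\mathbf y-\mathbf c_{a'})\,\phi(\langle\mathbf e_{i(a',b_j)},\mathbf z_j\rangle).
\end{aligned}
$$

Note that $f_A$ depends only on $a$, and $f_B$ only on $b$.

Let $W$ be the sum of all terms of $f=f_A+f_B$ that contain a gate. A non-negative differentiable function has zero gradient wherever it vanishes. So at each point at most one gate, and at most one bump in each sum, has a non-zero value or gradient. It follows that $\|\nabla_{\mathbf z_j}W\|\le1$ and $|\partial W/\partial s_j|\le C_1$, for a universal $C_1$. We set

$$
\beta=\max\{10,\,2(C_1+1)\},\qquad\Omega=3200\beta^2.
$$

**Lemma 4.** *There are universal constants $C_2,C_3\ge1$ such that the following hold.*

*(i) For all $a$ and $b$, the functions $f_A$ and $f_B$ vanish at $\mathbf 0$, are at least $-C_2M$, and have $C_3$-Lipschitz gradients.*

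*(ii) Suppose that $a_j\cap b_j=\{i_j\}$ for every $j$, and that $\|\nabla f(\mathbf x)\|\le0.01$. Then $\|\mathbf z_j-\mathbf e_{i_j}\|\le0.1$ for every $j$.*

*Proof:* For (i), the values at $\mathbf 0$ and the lower bound are immediate, with $C_2=6\beta+3000$. Each product in the definitions has bounded factors with bounded Lipschitz gradients. In a sum over bumps or gates, at most two summands have a non-zero gradient at either of two given points. Such a sum therefore at most doubles the Lipschitz constant of the gradient. The remaining sums over $j$ involve disjoint sets of variables. This proves (i).

For (ii), write the terms containing $\beta$ as $\beta\sum_j\phi(s_j)P_j(\mathbf z_j)$. The bump at $\mathbf e_i$ has coefficient $-2$ in $P_j$ if $i=i_j$, and coefficient $0$ or $2$ otherwise. Let $\mathcal B_j$ be the open ball of radius $1/2$ around $\mathbf e_{i_j}$. Outside $\mathcal B_j$ we have $1\le P_j\le3$. Inside it,

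$$
P_j(\mathbf z)=1-2\psi(\mathbf z-\mathbf e_{i_j}),\qquad\nabla P_j(\mathbf z)=32\sqrt{\psi(\mathbf z-\mathbf e_{i_j})}\,(\mathbf z-\mathbf e_{i_j}). \tag{14}
$$

Also $\|\nabla P_j\|\le8$ everywhere, and

$$
\|\mathbf z-\mathbf e_{i_j}\|\le0.1\ \Longrightarrow\ P_j(\mathbf z)\le-3/4. \tag{15}
$$

The bound on $\partial f/\partial s_j$ gives $\Omega\operatorname{dist}(s_j,[0,1])\le3\beta+C_1+0.01\le4\beta$. Hence

$$
\operatorname{dist}(s_j,[0,1])\le1/(800\beta). \tag{16}
$$

In particular $\phi(s_j)=s_j$ and $\phi'(s_j)=1$. Near-stationarity then reads

$$
\big|\Omega(s_j-1)_+-\Omega(-s_j)_++\beta P_j(\mathbf z_j)+\partial W/\partial s_j\big|\le0.01, \tag{17}
$$

$$
\big\|\mathbf z_j+\beta s_j\nabla P_j(\mathbf z_j)+\nabla_{\mathbf z_j}W\big\|\le0.01. \tag{18}
$$

*Step 1: If $s_j\ge1/4$, then $\|\mathbf z_j-\mathbf e_{i_j}\|\le0.1$ and $s_j>1$.*

By (17), $P_j(\mathbf z_j)\le1/2$. So $\mathbf z_j\in\mathcal B_j$ and $\psi(\mathbf z_j-\mathbf e_{i_j})\ge1/4$. By (14) and (18),

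$$
4\beta\|\mathbf z_j-\mathbf e_{i_j}\|\le\|\mathbf z_j\|+1.01\le3,
$$

which gives the first claim. Then (15) and (17) give $\Omega(s_j-1)_+\ge3\beta/4-\beta/2>0$.

*Step 2: No $s_j$ is less than $1/4$.*

Suppose otherwise, and let $j$ be the first such index. By Step 1, every $s_i$ lies outside $[1/4,1]$. Hence, in a neighborhood of $\mathbf s$, the gate $\gamma_j$ equals $1$ and all other gates vanish. In particular $\partial W/\partial s_j=0$.

Write $\mathbf c=\mathbf c_{a_j}$ and $\mathbf e=\mathbf e_{i_j}$. Since $\|\nabla_{\mathbf y}f_B\|\le12$, we have

$$
1000\,\|\mathbf y-\phi'(\langle\mathbf c,\mathbf y\rangle)\mathbf c\|\le12.01.
$$

This forces $\|\mathbf y\|\le2$. Hence $\phi'(\langle\mathbf c,\mathbf y\rangle)=1$ and $\|\mathbf y-\mathbf c\|\le0.013$. So only $a'=a_j$ contributes to $f_B$, and $\psi(\mathbf y-\mathbf c)\ge0.99$. Now (17) and (18) give

$$
|\beta P_j(\mathbf z_j)-\Omega(-s_j)_+|\le0.01, \tag{19}
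$$

$$
\|\mathbf z_j+\beta s_j\nabla P_j(\mathbf z_j)-\phi'(\langle\mathbf e,\mathbf z_j\rangle)\mathbf e\|\le0.02. \tag{20}
$$

By (19), $P_j(\mathbf z_j)\ge-0.001$. By (15), it follows that $\|\mathbf z_j-\mathbf e\|>0.1$. We contradict this in two cases.

- If $s_j<0$, then (16) gives $\|\beta s_j\nabla P_j\|\le0.01$. By (20), $\|\mathbf z_j\|\le2$. So $\phi'(\langle\mathbf e,\mathbf z_j\rangle)=1$ and $\|\mathbf z_j-\mathbf e\|\le0.03$.
- If $s_j\ge0$, then (19) gives $P_j(\mathbf z_j)<1$. So $\mathbf z_j\in\mathcal B_j$ and $\phi'(\langle\mathbf e,\mathbf z_j\rangle)=1$. By (14), the vector in (20) is $\mathbf z_j-\mathbf e$ multiplied by a factor of at least $1$. Hence $\|\mathbf z_j-\mathbf e\|\le0.02$.

Steps 1 and 2 together prove (ii). □

**2) Scaling.** Take disjoint groups $A$ and $B$ of $\nu$ devices each, and let $\tau=1000C_3K\epsilon/(\nu L)$. Give every device in $A$ the loss

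$$
F_k(\mathbf w)=\frac{L\tau^2}{C_3}\big(f_A(\mathbf w/\tau)+C_2M\big).
$$

Give the devices in $B$ the same expression with $f_B$, and give all other devices the zero loss. These losses are non-negative and $L$-smooth. They satisfy

$$
\nabla F(\mathbf w)=1000\,\epsilon\,\nabla f(\mathbf w/\tau),\qquad F(\mathbf 0)=2\cdot10^6C_2C_3\,\frac{MK\epsilon^2}{\nu L}.
$$

Choose $M=\lfloor N\nu/(2\cdot10^6C_2C_3K)\rfloor$. Then the losses are admissible for all $(a,b)$. For large $c_0$, we have $1\le M\le q/(20\ln q)$ and $M\ge cN\nu/K$.

Call $(a,b)$ *valid* if every $a_j\cap b_j$ is a singleton $\{i_j\}$. By Markov's inequality, an $\epsilon$-accurate protocol has $\|\nabla F(\hat{\mathbf w})\|\le10\epsilon$ with probability at least $0.9$. By Lemma 4(ii), it therefore identifies all the $i_j$ with probability at least $0.9$ on every valid input.

**3) The information carried by the channel.** Split the noise as $Z=Z_A+Z_B$, with independent parts of variance $1/2$. Let $X_A=\sum_{k\in A}X_k$ and $Y_A=X_A+Z_A$, and define $X_B$ and $Y_B$ in the same way. Let $\Pi=(Y_A[t],Y_B[t])_{t\le T}$.

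The other devices have fixed losses, so their signals depend only on $\omega$ and past outputs. By induction on $t$, the pair $(\omega,\Pi)$ determines all $Y[t]$, and hence $\hat{\mathbf w}$. Given $\omega$, the density of $\Pi$ is a product of Gaussian densities. It thus has the form

$$
p(\pi\mid a,b)=p_A(\pi;a)\,p_B(\pi;b). \tag{21}
$$

We now draw a random valid input. For each $j$, choose $i_j$ uniformly from $[m]$ and put it in both $a_j$ and $b_j$. For each pair $(j,i)$, draw an independent uniform switch $D_{j,i}\in\{A,B\}$ and an independent fair bit $\xi_{j,i}$. For $i\ne i_j$, put $i$ in the set of group $D_{j,i}$ if $\xi_{j,i}=1$, and in neither set otherwise.

Let $V$ consist of $\omega$, all the $i_j$ and all the switches. Put $I=I(\boldsymbol\xi;\Pi\mid V)$. By (3) and Cauchy–Schwarz, $\mathbb E\sum_tX_A[t]^2\le\nu^2\rho T$, and the same holds for $B$. The chain rule, the Gaussian maximum-entropy bound and Jensen's inequality give

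$$
I\le\sum_t\Big[\tfrac12\ln\big(1+2\,\mathbb EX_A[t]^2\big)+\tfrac12\ln\big(1+2\,\mathbb EX_B[t]^2\big)\Big]\le T\ln(1+2\nu^2\rho). \tag{22}
$$

**4) The information required.** The following argument adapts [26] to the search problem.

**Lemma 5.** *If (21) holds, and $(\omega,\Pi)$ identifies all the $i_j$ with probability at least $0.9$ on every valid input, then $I\ge M(m-1)/100$.*

*Proof:* Let $H^2(p,p')=1-\int\sqrt{pp'}$. The Hellinger distance $H$ is a metric, and the total variation distance is at most $\sqrt2H$.

Suppose that a fair bit selects between two laws $p_0$ and $p_1$ with mean $\bar p$. Since $\mathrm{KL}\ge2H^2$, the mutual information between the bit and the sample is at least

$$
H^2(p_0,\bar p)+H^2(p_1,\bar p)\ge\tfrac12H^2(p_0,p_1). \tag{23}
$$

Fix $j$. For $i\ne i'$, let $\iota(i,i')=I(\xi_{j,i};\Pi\mid V,\ i_j=i')$. Let $V'$ be $V$ with $i_j$, $D_{j,i}$ and $D_{j,i'}$ removed.

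For $u,u'\in\{00,01,10,11\}$, let $p^{u,u'}$ be the joint law of $(V',\Pi)$ in the following experiment. The memberships of $i$ in $(a_j,b_j)$ are set to $u$, and those of $i'$ are set to $u'$. All other elements of block $j$ follow their switches and bits, and the other blocks are drawn as before.

Given $V'$, each remaining bit affects only $a$ or only $b$. The factorization (21) therefore survives averaging over these bits. Consequently

$$
H(p^{00,11},p^{11,11})=H(p^{10,11},p^{01,11}).
$$

By the triangle inequality, this is at most $H_A+H_B$, where

$$
H_A=H(p^{00,11},p^{10,11}),\qquad H_B=H(p^{00,11},p^{01,11}).
$$

Averaging (23) over the two values of $D_{j,i}$ gives $\iota(i,i')\ge(H_A^2+H_B^2)/4$. Hence

$$
H(p^{00,11},p^{11,11})\le\sqrt{8\,\iota(i,i')}.
$$

By symmetry, $H(p^{11,00},p^{11,11})\le\sqrt{8\,\iota(i',i)}$. Thus

$$
H^2(p^{00,11},p^{11,00})\le16\big(\iota(i,i')+\iota(i',i)\big).
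$$

Under $p^{00,11}$ the input is valid with answer $i'$ in block $j$. Under $p^{11,00}$ it is valid with answer $i$. The two laws are therefore at total variation distance at least $0.8$, so the left side is at least $0.32$. This gives $\iota(i,i')+\iota(i',i)\ge0.02$.

The bits $\xi_{j,i}$ are independent given $V$. Summing over $i$ and $j$,

$$
I\ge\sum_{j,i}I(\xi_{j,i};\Pi\mid V)\ge M\cdot\frac1m\binom m2\cdot0.02=\frac{M(m-1)}{100}.\qquad\square
$$

Theorem 2 follows from (22), Lemma 5, $m-1\ge q/24$ and $M\ge cN\nu/K$. □

### F. Proofs of Theorems 4 and 5

*Lower bounds.* In both models the gains are independent of the losses and the noise, and they have second moment at most $2$. Reveal all gains $h_k[t]$ to all nodes in advance by including them in $\omega$. For Theorem 5, $h_k[t]=1+\zeta_k[t]$.

Repeat Appendix E with $\nu=\lfloor K/2\rfloor$ and $X_A=\sum_{k\in A}h_kX_k$. Only the bound (22) changes. Let $\mathbf h_A[t]$ be the vector of gains of group $A$. Let $\mathcal P_t$ be the conditional mean of $\sum_{k\in A}|X_k[t]|^2$ given all the gains.

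By Cauchy–Schwarz and the maximum-entropy bound, group $A$ contributes to $I$ in slot $t$ at most

$$
\mathbb E\ln\big(1+2\|\mathbf h_A[t]\|^2\mathcal P_t\big)\le\mathbb E\ln\big(1+\|\mathbf h_A[t]\|^2\big)+\mathbb E\ln(1+2\mathcal P_t).
$$

The same holds for group $B$. By Jensen's inequality and (3),

$$
I\le2T\big[\ln(1+K)+\ln(1+K\rho)\big]=O(T\ln K).
$$

Lemma 5 now gives $T\ge cqN/\ln K$.

*Upper bound in Theorem 4.* Call slot $t$ *usable* if $|h_k[t]|^2\ge1/K$ for all $k$. Slots are usable independently, each with probability $e^{-1}$.

Let $\rho_0=\min\{\rho,1\}/(1+\ln K)$. In a usable slot, a device with symbol $v\in\{0,\pm1\}$ sends $\sqrt{\rho_0}\,v/h_k[t]$. In other slots it is silent. The power constraint holds because

$$
\mathbb E\big[|h|^{-2}\mathbb 1\{|h|^2\ge1/K\}\big]=\int_{1/K}^\infty\frac{e^{-x}}x\,dx\le1+\ln K.
$$

The real parts of the usable slots form the channel (2) with SNR $2\rho_0$. Since $K\rho_0\ge K^\mu/(1+\ln K)$, we have $\ln(1+2K\rho_0)\ge c_\mu\ln K$. By Theorem 1, accuracy $\epsilon/2$ is reached within $T_0=O_\mu(qN/\ln K)$ usable slots. We may take $T_0\ge q$.

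Run the scheme for $6T_0$ slots. Fewer than $T_0$ of them are usable with probability at most $e^{-cq}$, and in that case the server outputs $\mathbf 0$. Since $\|\nabla F(\mathbf 0)\|\le\epsilon\sqrt{2N}$ and $q\ge N\ge c_0$, this adds at most $\epsilon/2$ to the expected gradient norm.

*Upper bound in Theorem 5.* Suppose that $K'$ devices send $\pm\sqrt\rho$ and the others are silent. The total disturbance is then Gaussian with variance $1+\sigma_e^2K'\rho$, whatever the transmitted signs.

In OBMA the server knows $K'$. It can therefore add independent noise to raise the variance to $1+\sigma_e^2K\rho$. After rescaling, this is the channel (2) with SNR $Q_e/K$, which can be lowered further by adding more noise. Theorem 1 applies, and the term $\sqrt N$ is absorbed as in Theorem 3. □
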